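\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the $GL_3$ second moment bound]{A short proof of the second moment bound for the $GL_3$ standard $L$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dasgupta, Leung, and Young that the second moment of a $GL_3$ standard $L$-function on the critical line, up to height $T$, is $O(T^{4/3+\eps})$. Dirichlet's approximation theorem and Plancherel's formula take the place of the delta method and stationary phase. One identity, coming from $SL_2(\Z)$, takes the place of the local analysis of character sums.
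\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
Fix a Hecke cusp form $f$ for $SL_3(\Z)$ with Fourier coefficients $\lambda_f(m,n)$. Write $\lambda_f(n)=\lambda_f(1,n)$ and $L(f,s)=\sum_n\lambda_f(n)n^{-s}$. Our aim is to give a simpler proof of the following result of Dasgupta, Leung, and Young \cite[Theorem 1.1]{DLY}.

\begin{theorem}\label{thm:main}
For all $T\ge1$ and $\eps>0$,
\[
\int_{-T}^{T}|L(f,1/2+it)|^2\,dt\ll_{f,\eps}T^{4/3+\eps}.
\]
\end{theorem}

The trivial exponent in this problem is $3/2$, and the first power saving is due to Pal \cite{Pal}. The proof in \cite{DLY} grew out of work of Aggarwal, Leung, and Munshi \cite{ALM}, who bounded the integral over $[T,T+T^{2/3}]$ by $T^{5/4+\eps}$. Several applications of Theorem \ref{thm:main} are given in \cite{DLY}, among them the error term $O(x^{4/7+\eps})$ in the Rankin--Selberg problem.

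The route taken in \cite{DLY} passes through averages of shifted convolution sums, which have since been studied further by Pal and Pal \cite{PP}. We work instead with a nonnegative quantity, the mean square of an exponential sum, and deduce Theorem \ref{thm:main} from the next statement.

\begin{theorem}\label{thm:additive}
Fix $w\in C_c^\infty(\R_{>0})$, and put $F(\alpha)=\sum_n\lambda_f(n)w(n/N)e(n\alpha)$. For all $N,T\ge1$ and $\eps>0$,
\begin{equation}\label{eq:additive}
\int_{|\alpha|\le T/N}|F(\alpha)|^2\,d\alpha\ll_{f,w,\eps}T^{4/3}N^{\eps}.
\end{equation}
\end{theorem}

No result of \cite{DLY} or \cite{ALM} is used. Beyond the analytic continuation and functional equation of $L(f,s)$, we quote only the standard facts listed in Section \ref{sec:prelim}.

\subsection{Notations}
The number $\eps\in(0,1/10)$ is fixed throughout. Implied constants may depend on $f$, $\eps$ and the fixed weight functions, except that the constant in an exponent $O(\eps)$ is absolute. We write $c\sim C$ for $C<c\le2C$, $e(x)=e^{2\pi ix}$, and $\tau$ for the divisor function. The Kloosterman sum $S(m,n;c)=\sum^*_{x\bmod c}e((m\overline x+nx)/c)$ is real. The symbol $\|\cdot\|$ denotes the $\ell^2$ norm of a vector or the operator norm of a matrix. The Fourier and Mellin transforms are $\widehat\psi(\xi)=\int\psi(x)e(-x\xi)\,dx$ and $\widetilde\psi(s)=\int_0^\infty\psi(x)x^{s-1}\,dx$. By Plancherel's formula we mean either of
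\[
\int_\R|\widehat\psi(\xi)|^2\,d\xi=\int_\R|\psi(x)|^2\,dx,
\qquad
\int_\R|\widetilde\psi(1/2+it)|^2\,dt=2\pi\int_0^\infty|\psi(x)|^2\,dx.
\]

\subsection{Outline of the proof}
In this sketch we keep only the main ranges and drop factors $N^\eps$.

Since the integrand in \eqref{eq:additive} is nonnegative, it is enough to cover the range of integration by arcs, and these may overlap. Dirichlet's theorem provides arcs $k/c+O(Q^{-2})$ with $c\asymp Q$ and $|k|\ll QT/N$. One application of Voronoi summation, followed by Plancherel's formula, bounds their total contribution by
\begin{equation}\label{eq:sketch}
\sum_{0<|k|\ll QT/N}\ \sum_{c\asymp Q}\frac1c\int_{-Y}^{Y}\Big|\sum_{n\le QY^2}\frac{\lambda_f(n,1)}{\sqrt n}S(\overline k,n;c)n^{it}\Big|^2dt,
\qquad Y=\frac N{Q^2}.
\end{equation}
Essentially the same expression is reached in \cite[\S\S3--4]{DLY} by means of a delta symbol, three summation formulas, and an asymptotic analysis of the resulting integrals. Here we need nothing about the Voronoi kernel except Stirling's upper bound. Combining rational approximation with Voronoi summation is an old device; see Jutila \cite{Jutila} for $GL_2$, and Miller \cite{Miller} for the pointwise estimation of $F$.

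At this point we adopt the strategy of \cite{DLY}: fix $k$, regard the coefficients as arbitrary, and apply duality (as in \cite{ALM}), Poisson summation, reciprocity and Weil's bound. On average over $k$, the resulting norm is $\ll QY^2+|k|^{1/2}Q^{3/2}Y$, in agreement with the bound found there. Hence \eqref{eq:sketch} is
\[
\ll\frac{NT}{Q^2}+\frac{QT^{3/2}}{N^{1/2}},
\]
and their choice $Q=N^{1/2}T^{-1/6}$ makes both terms equal to $T^{4/3}$.

Two changes make the proof of the norm bound short. First, Gallagher's lemma removes the $t$-integral and confines $n$ to a short interval. Poisson summation then produces an explicit phase, with no oscillatory integral to evaluate. A related linearization is used in \cite{PP}.

The second change concerns the character sum attached to two moduli $c_1,c_2$ and a frequency $h\ne0$. For coprime moduli, reciprocity turns it into $e\big((c_1\overline{c_2}+c_2\overline{c_1})/kh\big)$ times a smooth factor. Most of \cite[\S5]{DLY} is spent on moduli with common factors, which are treated prime by prime, in several cases, using bounds for twisted Kloosterman sums modulo prime powers. Lemma \ref{lem:reciprocity} gives one formula for all $c_1,c_2$. Up to a smooth factor and a M\"obius inversion, the character sum is an entry of the matrix
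\[
\sumstar_{u\bmod kh}e\Big(\frac{u+\overline u}{kh}\Big)\rho(u),
\]
where $\rho(u)$ is multiplication by $u$ on \emph{all} residue classes modulo $kh$. The $\rho(u)$ are commuting unitary matrices, so the norm can be read off at once. The formula is proved by relating two fractions through an element of $SL_2(\Z)$. This idea is familiar from Bombieri and Iwaniec \cite{BI}, and Han \cite[Lemma 7.3]{Han} has recently parametrized the same congruence in this way for a $GL_3\times GL_2$ problem.

\section{Preliminaries and background}\label{sec:prelim}

\subsection{Voronoi summation formula}
We use the formula of Miller and Schmid \cite[Theorem 1.18]{MS} in its Mellin form; see also \cite{GL}.

\begin{lemma}\label{lem:voronoi}
There are functions $\gamma_\pm(s)$, depending only on $f$, which are holomorphic for $\mathrm{Re}(s)\le1/2$, satisfy
\begin{equation}\label{eq:stirling}
\gamma_\pm(\sigma+it)\ll_\sigma(1+|t|)^{3/2-3\sigma}\qquad(\sigma\le1/2),
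\end{equation}
and have the following property. If $\psi\in C_c^\infty(\R_{>0})$, $c\ge1$ and $(k,c)=1$, then
\[
\sum_n\lambda_f(n)e\Big(\frac{kn}c\Big)\psi(n)
=c\sum_\pm\sum_{m\mid c}\sum_{n\ge1}\frac{\lambda_f(n,m)}{mn}S(\pm\overline k,n;c/m)\,\Psi_\pm\Big(\frac{m^2n}{c^3}\Big),
\]
where $\Psi_\pm(y)=\frac1{2\pi i}\int_{(\sigma)}y^s\gamma_\pm(s)\widetilde\psi(s)\,ds$ for any $\sigma\le1/2$.
\end{lemma}

The $\gamma_\pm$ are linear combinations of the quotients of gamma factors in the functional equations of the even and odd twists of $L(f,s)$. For a Maass form with Langlands parameters $\mu_j$, these quotients are
\[
\pi^{3s-3/2}\prod_{j=1}^3\frac{\Gamma((1-s+\mu_j+\ell)/2)}{\Gamma((s-\mu_j+\ell)/2)},\qquad\ell=0,1.
\]
The holomorphy is the Jacquet--Shalika bound at the archimedean place (see \cite[Appendix]{RS}), and \eqref{eq:stirling} is Stirling's formula.

\subsection{Average bounds on Fourier coefficients}
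We have $|\lambda_f(n,m)|=|\lambda_f(m,n)|$. The Rankin--Selberg method (see \cite{Goldfeld}) and partial summation give
\begin{equation}\label{eq:RS}
\sum_{m^2n\le x}|\lambda_f(n,m)|^2\ll x,
\qquad
\sum_{m^2n\le x}\frac{|\lambda_f(n,m)|^2}{m^2n}\ll\log(2+x).
\end{equation}
In particular $F(\alpha)\ll N$ and $\int_0^1|F(\alpha)|^2\,d\alpha\ll N$.

\subsection{Mean values of Dirichlet polynomials}
Let $Y\ge1$ and let $a_n$, $n\le M$, be complex numbers. Gallagher's lemma \cite[Theorem 1]{Gallagher} and the mean value theorem \cite[Theorem 9.1]{IK} state, respectively, that
\begin{align}
\int_{-Y}^Y\Big|\sum_na_nn^{it}\Big|^2dt&\ll Y^2\int_0^\infty\Big|\sum_{X<n\le Xe^{1/Y}}a_n\Big|^2\frac{dX}X,\label{eq:gallagher}\\
\int_{-Y}^Y\Big|\sum_na_nn^{it}\Big|^2dt&\ll(Y+M)\|a\|^2.\label{eq:MVT}
\end{align}

\subsection{Twisted Kloosterman sums}
Let $\kappa$ be the multiplicative function with $\kappa(p)=2\sqrt p$ and $\kappa(p^j)=p^j$ for $j\ge2$. For every character $\chi$ modulo $q$ and $(a,q)=1$,
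\begin{equation}\label{eq:weil}
\Big|\sumstar_{u\bmod q}\chi(u)\,e\Big(\frac{a(u+\overline u)}q\Big)\Big|\le\kappa(q).
\end{equation}
This is Weil's bound \cite{Weil} when $q$ is prime (see also \cite[\S9]{KL}), and it is trivial for higher prime powers. The general case follows from the Chinese remainder theorem.

For $k\ne0$ put $\kappa^*(k)=\sum_{h\ge1}\kappa(|k|h)h^{-3/2-\eps}$. Then, for $K>0$,
\begin{equation}\label{eq:kappa}
\sum_{1\le|k|\le K}\kappa^*(k)\le2K^{3/2+\eps}\sum_{q\ge1}\frac{\tau(q)\kappa(q)}{q^{3/2+\eps}}\ll K^{3/2+\eps},
\end{equation}
because the Euler factors of the last series are $1+O(p^{-1-\eps})$.

\section{Initial setup}

\subsection{Reduction to Theorem \ref{thm:additive}}
Fix a smooth function $V$ on $[0,\infty)$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $w(x)=V(x)-V(2x)$ is supported in $[1/2,2]$. Let $N_0$ be the power of $2$ in $[T^3,2T^3)$, and let $s=1/2+it$ with $|t|\le T$. In the identity
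\[
\sum_n\frac{\lambda_f(n)}{n^s}V\Big(\frac n{N_0}\Big)=\frac1{2\pi i}\int_{(1)}L(f,s+z)\widetilde V(z)N_0^z\,dz
\]
move the contour to $\mathrm{Re}(z)=-1$. The pole at $z=0$ contributes $L(f,s)$. The new integral is $O(T^3/N_0)$, since $L(f,-1/2+iy)\ll(1+|y|)^3$ by the functional equation. Therefore
\begin{equation}\label{eq:dyadic}
L(f,1/2+it)=\sum_{N=1,2,4,\dots,N_0}D_N(t)+O(1),
\qquad D_N(t)=\sum_n\frac{\lambda_f(n)}{n^{1/2+it}}w\Big(\frac nN\Big).
\end{equation}

Fix $w_1\in C_c^\infty(\R_{>0})$ equal to $1$ on $[1/2,2]$, and set $\phi_t(x)=w_1(x/N)x^{-1/2-it}$. Fourier inversion gives $D_N(t)=\int_\R\widehat{\phi_t}(\alpha)F(\alpha)\,d\alpha$. Integration by parts gives $\widehat{\phi_t}(\alpha)\ll_jN^{1/2}(N|\alpha|/T)^{-j}$ for every $j\ge0$. As $F(\alpha)\ll N\ll T^3$, the range $|\alpha|>T^{1+\eps}/N$ contributes $O(1)$. Thus
\[
D_N(t)=\int_0^\infty w_1(x/N)g(x)x^{-1/2-it}\,dx+O(1),
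\qquad g(x)=\int_{|\alpha|\le T^{1+\eps}/N}F(\alpha)e(-\alpha x)\,d\alpha.
\]
Two applications of Plancherel's formula now yield
\[
\int_{-T}^T|D_N(t)|^2\,dt\ll T+\int_\R|g(x)|^2\,dx=T+\int_{|\alpha|\le T^{1+\eps}/N}|F(\alpha)|^2\,d\alpha.
\]
There are $O(\log 2T)$ terms in \eqref{eq:dyadic}, so Theorem \ref{thm:additive} implies Theorem \ref{thm:main}.

\subsection{Applying Dirichlet's theorem}
We turn to Theorem \ref{thm:additive}. If $N\le8T$, the integral in \eqref{eq:additive} is $\ll(1+T/N)\int_0^1|F|^2\ll T$. So assume $N>8T$, and put
\[
Q=N^{1/2}T^{-1/6},\qquad\text{so that}\qquad 2\le Q\le N^{1/2}.
\]
Let $|\alpha|\le T/N$. By Dirichlet's theorem there are coprime integers $k,c$ with $1\le c\le Q$ and $|c\alpha-k|\le1/Q$. If $k=0$, then $c=1$ and $|\alpha|\le B_0:=\min(T/N,1/Q)$. If $k\ne0$, then $|k|\le cT/N+1/2$ forces $|k|\le2cT/N$. Define
\[
I(k/c,B)=\int_{-B}^B|F(k/c+\beta)|^2\,d\beta,
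\qquad
J(C)=\sum_{1\le|k|\le4CT/N}\ \sum_{\substack{c\sim C\\(c,k)=1}}I\Big(\frac kc,\frac1{cQ}\Big).
\]
We have shown that
\begin{equation}\label{eq:cover}
\int_{|\alpha|\le T/N}|F(\alpha)|^2\,d\alpha\le I(0,B_0)+\sum_CJ(C),
\end{equation}
where $C$ runs over the $O(\log N)$ numbers $Q/2,Q/4,\dots$ that are at least $1/2$.

\section{The summation formula}

\subsection{Voronoi in mean square}

\begin{proposition}\label{prop:voronoi}
Let $(k,c)=1$ and $1/N\le B\le1/c$. Put $M=N^{2+\eps}(cB)^3$, and let $Y\ge N^{1+\eps}B$. Then
\[
I(k/c,B)\ll N^\eps\sum_\pm\sum_{m\mid c}\frac1c\int_{-Y}^Y\Big|\sum_{n\le M/m^2}\frac{\lambda_f(n,m)}{\sqrt n}S(\pm\overline k,n;c/m)n^{it}\Big|^2dt+N^{-10}.
\]
\end{proposition}

\begin{proof}
Let $|\beta|\le B$ and $U=NB$. Note that $1\le U\le N$, $c\le N$ and $M\le N^3$. We apply Lemma \ref{lem:voronoi} with $\psi(x)=w(x/N)e(\beta x)$. Integration by parts gives
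\begin{equation}\label{eq:mellin}
\widetilde\psi(\sigma+it)\ll_{\sigma,j}N^\sigma(1+|t|/U)^{-j}\qquad(j\ge0).
\end{equation}
Taking $\sigma=-\nu$ with $\nu\ge2$, and using \eqref{eq:stirling}, we find
\[
\Psi_\pm\Big(\frac{m^2n}{c^3}\Big)\ll_\nu U^{5/2}\Big(\frac{m^2nN}{c^3U^3}\Big)^{-\nu}=U^{5/2}\Big(\frac{N^\eps m^2n}M\Big)^{-\nu}.
\]
For $m^2n>M$ this is $\ll N^{9-\nu\eps}(m^2n)^{-2}$. By trivial estimation, these terms contribute $O(N^{-10})$ once $\nu$ is large.

In the remaining terms take $\sigma=1/2$. Since $Y\ge N^\eps U$, \eqref{eq:mellin} shows that $|t|>Y$ contributes $O(N^{-10})$ as well. Hence
\[
F(k/c+\beta)=\int_{-Y}^Y\widetilde\psi(1/2+it)E(t)\,dt+O(N^{-10}),
\]
where
\[
E(t)=\frac1{2\pi\sqrt c}\sum_\pm\gamma_\pm(1/2+it)\sum_{m\mid c}\Big(\frac{m^2}{c^3}\Big)^{it}\sum_{n\le M/m^2}\frac{\lambda_f(n,m)}{\sqrt n}S(\pm\overline k,n;c/m)n^{it}
\]
does not depend on $\beta$. The integral equals $\int_0^\infty w(x/N)g(x)e(\beta x)\,dx$, where now $g(x)=\int_{-Y}^YE(t)x^{-1/2+it}\,dt$. Two applications of Plancherel's formula give
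\[
I(k/c,B)\ll\int_0^\infty|g(x)|^2\,dx+N^{-10}=2\pi\int_{-Y}^Y|E(t)|^2\,dt+N^{-10}.
\]
To finish, apply Cauchy's inequality to the sums over $\pm$ and $m$, and use $\gamma_\pm(1/2+it)\ll1$ and $\tau(c)\ll N^\eps$.
\end{proof}

\subsection{Norm bound and deduction of Theorem \ref{thm:additive}}
For an integer $k\ne0$ define
\[
\mathcal N(C,k,Y)=\sup_{\|a\|\le1}\ \sum_{\substack{c\sim C\\(c,k)=1}}\frac1c\int_{-Y}^Y\Big|\sum_{n\le CY^2}a_nS(\overline k,n;c)n^{it}\Big|^2dt.
\]

\begin{theorem}\label{thm:norm}
For $C\ge1/2$, $Y\ge1$ and $k\ne0$,
\[
\mathcal N(C,k,Y)\ll CY^2+C^{3/2+2\eps}Y\kappa^*(k).
\]
\end{theorem}

The proof occupies Section \ref{sec:norm}. We first use the theorem to bound the terms of \eqref{eq:cover}.

For $I(0,B_0)$, apply Proposition \ref{prop:voronoi} with $c=1$ and $Y=N^\eps T$. Since $B_0^3\le Q^{-2}T/N$, we have $M\le N^{1+\eps}T/Q^2=N^\eps T^{4/3}$. So \eqref{eq:MVT} and \eqref{eq:RS} give $I(0,B_0)\ll N^{O(\eps)}T^{4/3}$.

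For $J(C)$, put $K=4CT/N$. Proposition \ref{prop:voronoi} applies to each of the $O(N)$ terms, with the same parameters
\[
Y=\frac{N^{1+\eps}}{CQ}\ge1,\qquad M=\frac{N^{2+\eps}}{Q^3}\le CY^2.
\]
Absorb the sign $\pm$ into $k$, and write $c=mc'$. Then $m\le2C$, $c'\sim C/m$, $(c',k)=1$, and $M/m^2\le(C/m)Y^2$. Therefore
\[
J(C)\ll1+N^\eps\sum_{1\le|k|\le K}\ \sum_{m\le2C}\frac{\mathcal N(C/m,k,Y)}m\sum_{n\le M/m^2}\frac{|\lambda_f(n,m)|^2}n.
\]
Theorem \ref{thm:norm} gives $\mathcal N(C/m,k,Y)\ll m^{-1}\big(CY^2+C^{3/2+2\eps}Y\kappa^*(k)\big)$. Summing over $m,n$ by \eqref{eq:RS} and over $k$ by \eqref{eq:kappa}, and using $C\le Q$, we obtain
\[
J(C)\ll1+N^{O(\eps)}\big(KCY^2+(KC)^{3/2}Y\big)
\ll N^{O(\eps)}\Big(\frac{NT}{Q^2}+\frac{QT^{3/2}}{N^{1/2}}\Big)
\ll N^{O(\eps)}T^{4/3}.
\]
As $\eps$ is arbitrary, Theorem \ref{thm:additive} follows.

\section{Bounding the norm: proof of Theorem \ref{thm:norm}}\label{sec:norm}

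\subsection{Short intervals and duality}
For $X>0$ put
\[
R=\sqrt{C(X+C)},\qquad H=C^2/R\le C.
\]
Let $\Delta(X)$ be the square of the norm of the matrix $\big(S(\overline k,n;c)\big)$ whose rows are indexed by $c\sim C$ with $(c,k)=1$, and whose columns are indexed by $X<n\le X+2R$.

\begin{proposition}\label{prop:short}
For all $X>0$ we have $\Delta(X)\ll CR+C^{5/2+2\eps}\kappa^*(k)$.
\end{proposition}

To deduce Theorem \ref{thm:norm}, apply \eqref{eq:gallagher} for each $c$. Only $X\le CY^2$ can contribute, and for these $X$ we have $X(e^{1/Y}-1)\le2X/Y\le2R$ and $R\le2CY$. Hence
\[
\mathcal N(C,k,Y)\ll\frac{Y^2}C\sup_{\|a\|\le1}\int_0^{CY^2}\Delta(X)\sum_{X<n\le Xe^{1/Y}}|a_n|^2\,\frac{dX}X\le\frac YC\sup_{X\le CY^2}\Delta(X),
\]
and Proposition \ref{prop:short} gives the required bound.

It remains to prove the proposition. Fix a Schwartz function $W\ge0$ such that $W\ge1$ on $[0,2]$ and $\widehat W$ is supported in $[-1/4,1/4]$. (Take $W=|\widehat\eta|^2$, with $\eta\ge0$ a narrow bump at the origin of mass $2$.) A matrix and its adjoint have the same norm, so $\Delta(X)\le\|G\|$, where
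\[
G(c_1,c_2)=\sum_{n\in\Z}W\Big(\frac{n-X}R\Big)S(\overline k,n;c_1)\overline{S(\overline k,n;c_2)}
\qquad\big(c_i\sim C,\ (c_i,k)=1\big).
\]

\subsection{Poisson summation}
Opening the Kloosterman sums and applying Poisson summation in $n$, we get
\begin{equation}\label{eq:poisson}
G=R\sum_{|h|\le H}G_h,
\qquad
G_h(c_1,c_2)=\widehat W\Big(\frac{hR}{c_1c_2}\Big)e\Big(-\frac{hX}{c_1c_2}\Big)\mathcal C_h(c_1,c_2),
\end{equation}
where
\begin{equation}\label{eq:charsum}
\mathcal C_h(c_1,c_2)=\mathop{\sumstar_{x_1\bmod c_1}\ \sumstar_{x_2\bmod c_2}}_{c_1x_2-c_2x_1\equiv h\ (\mathrm{mod}\ c_1c_2)}e\Big(\frac{\overline{kx_1}}{c_1}-\frac{\overline{kx_2}}{c_2}\Big).
\end{equation}
The restriction $|h|\le H$ comes from the support of $\widehat W$. When $h=0$, the congruence says that the reduced fractions $x_1/c_1$ and $x_2/c_2$ agree modulo $1$. So $G_0$ is diagonal with entries $\widehat W(0)\varphi(c)$, and
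\begin{equation}\label{eq:diagonal}
\|G_0\|\ll C.
\end{equation}

\subsection{Reciprocity}
The next lemma places no condition on the common factors of $c_1$, $c_2$ and $h$.

\begin{lemma}\label{lem:reciprocity}
Let $h\ne0$ and $q=|kh|$. Define a matrix $A$, indexed by all residue classes $r_1,r_2$ modulo $q$, by
\[
A(r_1,r_2)=\sumstar_{\substack{u\bmod q\\ r_1\equiv ur_2\ (\mathrm{mod}\ q)}}e\Big(\frac{u+\overline u}{kh}\Big).
\]
Then $\|A\|\le\kappa(q)$, and for all $c_1,c_2\ge1$ coprime to $k$,
\begin{equation}\label{eq:reciprocity}
\mathcal C_h(c_1,c_2)=e\Big(-\frac1{kh}\Big(\frac{c_1}{c_2}+\frac{c_2}{c_1}\Big)\Big)\sum_{d\mid(c_1,c_2)}\mu(d)\,A\Big(\frac{c_1}d,\frac{c_2}d\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $A=\sum^*_ue((u+\overline u)/kh)\rho(u)$, where $\rho(u)$ is the permutation matrix of multiplication by $u$ on $\Z/q\Z$. Since $\rho$ is a unitary representation of the abelian group $(\Z/q\Z)^\times$, it is an orthogonal sum of characters $\chi$. In a suitable orthonormal basis $A$ is therefore diagonal, with entries $\sum^*_u\chi(u)e(\pm(u+\overline u)/q)$. Now \eqref{eq:weil} gives $\|A\|\le\kappa(q)$.

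Next take a pair $(x_1,x_2)$ occurring in \eqref{eq:charsum}. Choose representatives with $c_1x_2-c_2x_1=h$, and choose integers $y_i,z_i$ with
\[
g_i=\begin{pmatrix}kx_i&z_i\\c_i&y_i\end{pmatrix}\in SL_2(\Z).
\qquad\text{Then}\qquad
g:=g_2^{-1}g_1=\begin{pmatrix}u&*\\kh&u'\end{pmatrix}
\]
for some $u,u'$ with $uu'\equiv1\pmod q$. The lower left entries of $g_1=g_2g$ and $g_2=g_1g^{-1}$ give
\begin{equation}\label{eq:entries}
c_1=uc_2+khy_2,\qquad c_2=u'c_1-khy_1.
\end{equation}
As $y_i\equiv\overline{kx_i}\pmod{c_i}$, the phase in \eqref{eq:charsum} is congruent modulo $1$ to
\begin{equation}\label{eq:phase}
\frac{y_1}{c_1}-\frac{y_2}{c_2}=\frac{u+u'}{kh}-\frac1{kh}\Big(\frac{c_1}{c_2}+\frac{c_2}{c_1}\Big).
\end{equation}

We claim that $(x_1,x_2)\mapsto u\bmod q$ is a bijection onto the set of reduced classes $u$ for which
\begin{equation}\label{eq:condition}
y_2=\frac{c_1-uc_2}{kh}\quad\text{is an integer coprime to }c_2.
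\end{equation}
By \eqref{eq:entries}, the classes $u\bmod q$ and $y_2\bmod c_2$ determine each other. So do $y_2\bmod c_2$ and $x_2\bmod c_2$, and the latter determines $x_1\bmod c_1$ through the congruence in \eqref{eq:charsum}. Thus the map is well defined and injective. Conversely, let $u$ be coprime to $q$ and satisfy \eqref{eq:condition}. Since $(ky_2,c_2)=1$ and $(u,kh)=1$, we can complete these data to matrices $g_2,g\in SL_2(\Z)$ of the shapes displayed above. The first column of $g_2g$ then has entries $kx_1$ and $c_1$, where $x_1=ux_2+hz_2$. Hence $(x_1,c_1)=1$ and $c_1x_2-c_2x_1=h(kx_2y_2-c_2z_2)=h$. The pair $(x_1,x_2)$ maps to $u$, which proves the claim.

Finally, detect the coprimality in \eqref{eq:condition} by $\sum_{d\mid(c_2,y_2)}\mu(d)$. For $d\mid c_2$, the number $y_2$ lies in $d\Z$ exactly when $d\mid c_1$ and $c_1/d\equiv uc_2/d\pmod q$. Together with \eqref{eq:phase}, this gives \eqref{eq:reciprocity}.
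\end{proof}

\subsection{A bilinear estimate}
The factor $e(-hX/c_1c_2)$ in \eqref{eq:poisson} is handled by the following variant of the double large sieve of \cite{BI}.

\begin{lemma}\label{lem:bilinear}
Let $A$ be any matrix indexed by the residue classes modulo $q$. Let $C>0$, $Z\in\R$ and $P=\sqrt{1+Z^2}$. Let $\Phi$ be a smooth function on $[1/4,2]^2$ whose derivatives of orders $0$ to $3$ are $O(1)$. Write $v_i=C/c_i$. Then the matrix
\[
\big(A(c_1,c_2)\,e(-Zv_1v_2)\,\Phi(v_1,v_2)\big)_{c_1,c_2\sim C}
\]
has norm $\ll\|A\|\,P^{-1/2}(P+C/q)$.
\end{lemma}

\begin{proof}
Put $z=1-iZ$, so that $|z|=P$ and $\mathrm{Re}(1/z)=P^{-2}$. Completing the square,
\[
e(-Zv_1v_2)\Phi(v_1,v_2)=e^{-\pi z(v_1-v_2)^2}\cdot e(-Zv_1^2/2)\,e(-Zv_2^2/2)\cdot e^{\pi(v_1-v_2)^2}\Phi(v_1,v_2).
\]
Multiply $e^{\pi(v_1-v_2)^2}\Phi(v_1,v_2)$ by a fixed smooth cutoff, supported in $(1/4,2)^2$ and equal to $1$ on $[1/2,1]^2$. By Fourier inversion, the product is an integral of the functions $e(\xi_1v_1)e(\xi_2v_2)$ against a weight of $L^1$ norm $O(1)$. Multiplying rows and columns by numbers of modulus $1$ does not change the norm of a matrix. So it suffices to treat the matrix with entries $A(c_1,c_2)e^{-\pi z(v_1-v_2)^2}$.

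Let $b,b'$ be unit vectors indexed by $c\sim C$. For $t\in\R$ and $r\bmod q$ put $\mathbf b_t(r)=\sum_{c\equiv r\,(q)}b_c\,e(tC/c)$, and define $\mathbf b'_t$ likewise. From $e^{-\pi zv^2}=z^{-1/2}\int_\R e^{-\pi t^2/z}e(tv)\,dt$ we obtain
\[
\Big|\sum_{c_1,c_2}b_{c_1}\overline{b'_{c_2}}A(c_1,c_2)e^{-\pi z(v_1-v_2)^2}\Big|
\le\frac{\|A\|}{P^{1/2}}\int_\R e^{-\pi t^2/P^2}\|\mathbf b_t\|\,\|\mathbf b'_t\|\,dt.
\]
Since $|v_1-v_2|\ge|c_1-c_2|/4C$ and $2|b_{c_1}b_{c_2}|\le|b_{c_1}|^2+|b_{c_2}|^2$,
\[
\int_\R e^{-\pi t^2/P^2}\|\mathbf b_t\|^2\,dt
=P\sum_{c_1\equiv c_2\,(q)}b_{c_1}\overline{b_{c_2}}\,e^{-\pi P^2(v_1-v_2)^2}
\le P\sum_{j\in\Z}e^{-\pi(jqP/4C)^2}\le P+\frac{4C}q.
\]
The same holds for $b'$, and Cauchy's inequality completes the proof.
\end{proof}

\subsection{Final steps}
Let $0<|h|\le H$ and $v_i=C/c_i$. By \eqref{eq:poisson} and \eqref{eq:reciprocity},
\[
G_h(c_1,c_2)=\sum_{d\mid(c_1,c_2)}\mu(d)\,A\Big(\frac{c_1}d,\frac{c_2}d\Big)e(-Zv_1v_2)\,\Phi(v_1,v_2),
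\]
where
\[
Z=\frac{hX}{C^2},\qquad
\Phi(v_1,v_2)=\widehat W\Big(\frac{hv_1v_2}H\Big)e\Big(-\frac1{kh}\Big(\frac{v_1}{v_2}+\frac{v_2}{v_1}\Big)\Big).
\]
The derivatives of $\Phi$ are $O(1)$ on $[1/4,2]^2$, because $|h|\le H$ and $|kh|\ge1$.

Test $G_h$ against unit vectors $b,b'$, extended by zero to the $c$ that are not coprime to $k$. For each $d$, apply Lemma \ref{lem:bilinear} to the vectors $(b_{dc})_c$ and $(b'_{dc})_c$, with $C/d$ in place of $C$. This leaves the $v_i$ unchanged. We have $\sum_d\sum_c|b_{dc}|^2=\sum_c\tau(c)|b_c|^2\ll C^\eps$, and likewise for $b'$. Using $\|A\|\le\kappa(|kh|)$ and $q\ge|h|$, we conclude that
\begin{equation}\label{eq:Gh}
\|G_h\|\ll C^\eps\kappa(|kh|)\Big(P^{1/2}+\frac C{|h|P^{1/2}}\Big),\qquad P\asymp1+|Z|.
\end{equation}

By the definition of $H$ we have $C|h|/H^2=|Z|+|h|/C$. Since $|h|\le H\le C$, it follows that
\[
\frac{C|h|}{H^2}\le1+|Z|\le\frac{2C}{|h|}.
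\]
Both terms in the bracket in \eqref{eq:Gh} are therefore $O(C^{1/2}H|h|^{-3/2})$. Inserting this and \eqref{eq:diagonal} into \eqref{eq:poisson}, and recalling that $RH=C^2$, we obtain
\[
\Delta(X)\le\|G\|\ll CR+C^{5/2+\eps}\sum_{1\le h\le C}\frac{\kappa(|k|h)}{h^{3/2}}\le CR+C^{5/2+2\eps}\kappa^*(k).
\]
This proves Proposition \ref{prop:short}, and with it Theorems \ref{thm:norm}, \ref{thm:additive} and \ref{thm:main}. \qed

\end{document}
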